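\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\conc}{\text{Condition }\mathrm{(C)}}
\newcommand{\czero}{\mathrm{CAT}(0)}
\newcommand{\comm}[2]{N_{#1}[#2]}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Commensurators without semisimplicity]{Commensurators of abelian subgroups without semisimplicity}
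\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ act properly on a Hadamard manifold $X$ and let $H\le G$ be finitely generated and virtually abelian. Huang and Prytu{\l}a identified the commensurator of $H$ with the normalizer of a finite index subgroup, provided that $H$ contains no parabolic isometry. We remove this restriction on $H$ whenever the curvature of $X$ is bounded below. Under the same bound, finitely generated amenable subgroups of $G$ are virtually polycyclic, and their commensurators are ascending unions of normalizers. The curvature bound cannot be omitted: we construct proper actions of $BS(1,2)$ and of the Leary--Minasyan groups on Hadamard manifolds of curvature at most $-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and motivation}
For $H\le G$, write $N_G(H)$ for the normalizer of $H$. Write $\comm GH$ for its \emph{commensurator}, the group of those $g$ for which $H\cap gHg^{-1}$ has finite index in $H$ and in $gHg^{-1}$. If $\comm GH=G$, we call $H$ \emph{commensurated}. The simplest possible behavior is that $\comm GH=N_G(H')$ for a finite index subgroup $H'\le H$. The following weaker property comes from the study of classifying spaces for families of subgroups.

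\begin{defn}[\cite{HP}]
The subgroup $H$ satisfies $\conc$ if for each finitely generated $K\le\comm GH$ there is a finite index subgroup $H'\le H$ with $K\le N_G(H')$.
\end{defn}

Huang and Prytu{\l}a \cite[Theorem 1.2]{HP} proved the stronger property when $G$ acts properly on a Hadamard manifold and $H$ is finitely generated, virtually abelian and \emph{semisimple}. On singular $\czero$ spaces even $\conc$ can fail, by Leary and Minasyan \cite{LM}. Commensurators of abelian subgroups have since been studied in $\czero$ lattices \cite{CMerr}, biautomatic groups \cite{Val} and hierarchically hyperbolic groups \cite{AH}.

The proof in \cite{HP} starts from a flat on which $H$ acts cocompactly. There is no such flat when $H$ contains a parabolic isometry, as it may in the fundamental group of a noncompact manifold of finite volume. Some such groups are accessible by other means. Separability implies $\conc$ \cite{CKRW}, and in pinched negative curvature discrete parabolic groups are finitely generated and virtually nilpotent, by Bowditch \cite{Bow}. We know of no earlier result on commensurators that allows parabolics in general nonpositive curvature. See \cite{Bel} for a survey of the groups which occur there.

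\subsection*{Structure of the commensurators}
Our main result is that semisimplicity is not needed in bounded curvature.

\begin{thm}[Theorem~\ref{thm:main}]\label{intro:main}
Let $X$ be a Hadamard manifold with sectional curvature bounded below, and let $G$ act on $X$ properly. Then every finitely generated virtually abelian subgroup $H\le G$ has a finite index subgroup $H'$ with $\comm GH=N_G(H')$.
\end{thm}

Neither $G$ nor $\comm GH$ is assumed to be finitely generated, and nothing is assumed about $X/G$. The semisimple case in \cite{HP} requires no curvature bound. The next theorem shows that a bound is unavoidable once parabolics are allowed.

\begin{thm}[Theorem~\ref{thm:thick} and Corollary~\ref{cor:examples}]\label{intro:thick}
Let $G$ act on a Hadamard manifold $Y$ and on a tree $T$ of bounded valence, so that the action on $Y\times T$ is free and proper. Then $G$ acts freely and properly on a Hadamard manifold of curvature at most $-1$. In particular, $\conc$ can fail for a cyclic subgroup of a group acting properly on a Hadamard manifold.
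\end{thm}

\subsection*{Applications to amenable subgroups}
Part of the argument applies well beyond abelian groups.

\begin{thm}[Theorem~\ref{thm:amenable}]\label{intro:amenable}
Let $G$ and $X$ be as in Theorem~\ref{intro:main}. Every finitely generated amenable subgroup of $G$ is virtually polycyclic and satisfies $\conc$.
\end{thm}

The structure of discrete amenable groups was known for spaces with cocompact isometry group \cite{CMam} and for visibility spaces with bounded packing \cite{JW}. Theorems~\ref{intro:thick} and~\ref{intro:amenable} show that $BS(1,2)$ is the fundamental group of a complete Riemannian manifold with $\sec\le-1$, but not of one with $-1\le\sec\le0$.

\subsection*{Comments on the proof}
We move a basepoint to infinity until $H$ preserves a flat in a limit of $X$. This is a standard way to resolve fixed points at infinity, see \cite{CMam} and \cite[Section 2.1]{HIJKW}. In the limit we use a version of the core argument of \cite{HP}. The limit action need not be proper, and we return to $X$ by an argument of Fukaya and Yamaguchi \cite{FY}. This proves Theorem~\ref{intro:amenable}. When $H$ is abelian of rank $r$, it also places a finite index subgroup of $H$ in a normal subgroup $A$ of $\comm GH$ which embeds in $\Q^r$.

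The main difficulty is that $A$ is not known to be finitely generated. We prove finite generation for the part of $A$ consisting of roots of certain commutators. As in \cite{Bow}, we use rotational parts and a continuity argument. In our setting the rotational parts need not converge at infinity, and the new step is to bound their drift by the winding of a determinant.

For Theorem~\ref{intro:thick} we thicken $Y\times T$ by very thin fibers and then change the metric conformally. Compare Anderson's metrics on vector bundles \cite{And}.

\subsection*{Organization of the paper}
Section~\ref{sec:back} contains algebraic background and Section~\ref{sec:limit} introduces limit actions. Theorem~\ref{intro:amenable} is proved in Section~\ref{sec:amenable}. Section~\ref{sec:roots} treats roots of commutators, and Section~\ref{sec:main} completes the proof of Theorem~\ref{intro:main}. Section~\ref{sec:thick}, which can be read on its own, contains the thickening construction. Section~\ref{sec:examples} gives examples and questions.

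\section{Background on commensurated subgroups}\label{sec:back}
Actions on metric spaces are isometric, and actions on trees are simplicial. A proper action may have a finite kernel.

We use the following facts on locally nilpotent groups \cite{LR}. The elements having a positive power in a given subgroup form a subgroup; in particular the torsion elements do. In the torsion free case roots are unique, so two elements commute if they have commuting positive powers. In any group, the locally nilpotent normal subgroups generate a locally nilpotent subgroup, the \emph{Hirsch--Plotkin radical}.

\begin{lem}\label{lem:locfin}
If $G$ acts properly on a Hadamard $n$--manifold, then its locally finite subgroups are finite, and its finitely generated nilpotent subgroups have Hirsch length at most $n$.
\end{lem}

\begin{proof}
The fixed set of a finite group is a nonempty, connected, complete, totally geodesic submanifold. In a locally finite group, choose a finite subgroup whose fixed set has least dimension. The whole group fixes this set, so it is finite. The second assertion holds because torsion free subgroups of $G$ have cohomological dimension at most $n$.
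\end{proof}

\begin{lem}\label{lem:poly}
Let $P$ be a virtually polycyclic normal subgroup of $K$, and let $H\le P$ be commensurated in $K$. Then some finite index subgroup of $H$ is normal in $K$.
\end{lem}

\begin{proof}
A separable commensurated subgroup of a finitely generated group has a finite index subgroup which is normal in that group \cite{CKRW}. Subgroups of $P$ are separable by Mal'cev's theorem, so $P$ has a normal subgroup commensurable with $H$. The product of two such subgroups is another. By the maximal condition there is a largest one, $H_1$, and it is normal in $K$. Take a characteristic finite index subgroup of $H_1$ contained in $H$.
\end{proof}

\begin{lem}\label{lem:fitting}
An infinite, commensurated, virtually polycyclic subgroup contains an infinite, commensurated, free abelian subgroup.
\end{lem}

\begin{proof}
Its Fitting subgroup is infinite. It is commensurated, since the Fitting subgroup of a normal finite index subgroup is obtained by intersection. Let $N$ be a torsion free finite index subgroup of the Fitting subgroup. By uniqueness of roots, $Z(N')=Z(N)\cap N'$ for every $N'\le N$ of finite index. Hence $Z(N)$ is commensurated.
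\end{proof}

\section{Limit actions}\label{sec:limit}
In Sections~\ref{sec:limit}--\ref{sec:main}, the group $G$ acts properly on a Hadamard $n$--manifold $X$, scaled so that $-1\le\sec\le0$, and $\Gamma$ is a subgroup of $G$.

\subsection{Limit spaces}
\begin{defn}
Let $\omega$ be an ultrafilter on a countable set, possibly principal. Let $x_i\in X$ satisfy $\lim_\omega d(x_i,gx_i)<\infty$ for all $g\in\Gamma$. The induced action $\rho$ of $\Gamma$ on $X_\omega=\lim_\omega(X,x_i)$ is a \emph{limit action}.
\end{defn}

An iterated ultralimit is an ultralimit along the product ultrafilter. So repeating the construction gives a limit action again.

By Rauch comparison, the maps $\exp_{x_i}$ are uniformly bi-Lipschitz on each ball about the origin. Thus $X_\omega$ is a proper $\czero$ space homeomorphic to $\R^n$. It has curvature at least $-1$ in the sense of Alexandrov. Hence its geodesics do not branch, and $\Isom(X_\omega)$ is a Lie group \cite{FYiso}.

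The next lemma is the core argument of \cite[Section 4]{HP}, with non-branching in place of smoothness.

\begin{lem}\label{lem:core}
If $H$ acts with finite orbits on a nonempty convex set $C\subset X_\omega$, then a finite index subgroup of $H$ acts trivially on $C$.
\end{lem}

\begin{proof}
Otherwise there are finite index subgroups with nonempty fixed sets $C_0\subsetneq C_1\subsetneq\cdots$ in $C$. Each $C_j$ is convex. As geodesics do not branch, a geodesic in $C$ through two points of $C_j$ lies in $C_j$. So for $p\in C_{j+1}\setminus C_j$, the segments $[x,p]$ with $x\in C_j$ meet only at $p$. Thus $C_j\times[0,\frac12]$ maps continuously and injectively into $C_{j+1}$. By induction an $(n+1)$--cube embeds in $X_\omega$, which is absurd.
\end{proof}

\subsection{An invariant splitting}
A \emph{minimal set} for an action is a minimal nonempty closed convex invariant subset. The following use of the convex limit set is taken from \cite{CMerr}.

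\begin{lem}\label{lem:minimal}
Let $\Gamma$ act on a closed convex set $Y\subset X_\omega$ with no fixed point in $\partial Y$. Then every commensurated subgroup $H\le\Gamma$ has a minimal set in $Y$.
\end{lem}

\begin{proof}
Let $C$ be the closed convex hull of an $H$--orbit. Changing the orbit, or replacing $H$ by a commensurable group, moves $C$ by a finite Hausdorff distance. Hence $\partial C$ is $\Gamma$--invariant.

Suppose $H$ has no minimal set. By Zorn's lemma and second countability, $C$ contains a decreasing sequence of nonempty closed convex $H$--invariant sets with empty intersection. Each of them has boundary $\partial C$. For such a sequence in a proper $\czero$ space with finite dimensional Tits boundary, the intersection of the boundaries is nonempty and has a canonical circumcenter \cite[Proposition 3.2]{CM}. The Tits boundary of $Y$ is finite dimensional because $Y$ is \cite[Proposition 2.1]{CL}. So $\Gamma$ fixes a point of $\partial Y$, a contradiction.
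\end{proof}

\begin{prop}\label{prop:split}
There is a limit action of $\Gamma$ which preserves a closed convex subset $E\times Y$ and its splitting, where $E$ is a Euclidean space, such that:
\begin{enumerate}
\item every commensurated virtually polycyclic subgroup of $\Gamma$ has finite image in $\Isom(Y)$;
\item if $\Gamma$ is amenable, then $Y$ is a point.
\end{enumerate}
\end{prop}

\begin{proof}
Among all limit actions and all invariant closed convex subsets with an invariant splitting $E\times Y$, choose one with $\dim E$ maximal.

Suppose that $\Gamma$ fixes the endpoint of a ray $c$ in $Y$. For each $g$, the function $d(c(t),gc(t))$ is nonincreasing. So the basepoints $(e,c(j))$, with $e\in E$ fixed and $j\to\infty$, define a new limit action. It preserves $E\times Y'$, where $Y'=\lim(Y,c(j))$. The ray becomes a line in $Y'$ which is parallel to all its $\Gamma$--translates. Its parallel set $\R\times Y''$ is invariant, with its splitting, contrary to maximality.

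Thus $\Gamma$ has no fixed point in $\partial Y$. By Lemma~\ref{lem:minimal} we may assume that $Y$ is a minimal set for $\Gamma$. The Euclidean factor of $Y$ is canonical \cite[II.6.15]{BH}, so by maximality it is trivial. An amenable group acting on a proper $\czero$ space fixes a point at infinity or preserves a flat \cite{AB}. This gives (2).

Suppose (1) fails. By Lemma~\ref{lem:fitting}, the image of $\Gamma$ in $\Isom(Y)$ has an infinite commensurated free abelian subgroup $B$. By Lemma~\ref{lem:minimal}, $B$ has a minimal set $F$. The displacement function of each $b\in B$ is convex and $B$--invariant, hence constant on $F$. By \cite[II.6.15]{BH} and minimality, $F$ is a flat on which $B$ acts cocompactly by translations. For $g\in\Gamma$, the group $B\cap gBg^{-1}$ acts cocompactly on $F$ and on $gF$, so these flats are parallel. The parallel set of $F$ is therefore all of $Y$, and $F$ must be a point.

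The points with finite $B$--orbit now form a nonempty convex $\Gamma$--invariant subset of $Y$, which is dense by minimality. Lemma~\ref{lem:core} shows that $B$ is finite, a contradiction.
\end{proof}

\section{The amenable case}\label{sec:amenable}
Fix a limit action as in Proposition~\ref{prop:split}, and let $N$ be the kernel of the action of $\Gamma$ on $Y$. Every sequence $g_i\in G$ with $\lim_\omega d(x_i,g_ix_i)<\infty$ induces an isometry of $X_\omega$. These isometries form a group $L'$, whose closure $L$ is a Lie group. Let $L^\circ$ be the identity component of $L$, and put $\Gamma^\circ=\rho^{-1}(L^\circ)$.

By the Margulis lemma \cite[Section 8]{BGS}, there are $\mu>0$ and $m_0$ such that, for all $x\in X$, the group $\langle g\in G: d(x,gx)\le\mu\rangle$ has a nilpotent subgroup of index at most $m_0$. A finite kernel affects only $m_0$, since we can pass to its centralizer.

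\subsection{Normal closures}
The next lemma adapts an argument from \cite[Section 3]{FY}.

\begin{lem}\label{lem:FY}
Let $K\le\Gamma$ be finitely generated and let $S\subset\Gamma^\circ$ be finite. The $K$--conjugates of $S$ generate a finitely generated group with a nilpotent subgroup of index at most $m_0$.
\end{lem}

\begin{proof}
Let $|g|_i$ be the maximal displacement of $g\in G$ on the closed unit ball about $x_i$. Define $|g|$ for $g\in L$ in the same way. An isometry of $X_\omega$ fixing a ball is trivial, so the compact sets $\{g\in L:|g|\le\eps\}$ form a neighborhood basis of the identity. Choose $0<\eps<\mu$ for which this set lies in $L^\circ$. Let $G_i$ be generated by the finite set $S_i=\{g\in G:|g|_i\le\eps\}$.

If a sequence $(g_i)$ induces an element of $L^\circ$, then $g_i\in G_i$ for $\omega$--almost all $i$. Indeed, $L'\cap L^\circ$ is dense in the connected group $L^\circ$, so it is generated by its elements with $|g|<\eps$. Hence $(g_i)$ is a finite product of sequences $(h_i)$ with $\lim_\omega|h_i|_i<\eps$, one of which may induce the identity.

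In particular $S\subset G_i$ for almost all $i$. Next, for $k\in\Gamma$ we have $kS_ik^{-1}\subset G_i$ for almost all $i$. Otherwise we could choose $s_i\in S_i$ with $ks_ik^{-1}\notin G_i$ for almost all $i$, although $(ks_ik^{-1})$ induces an element of $L^\circ$. Applying this to a finite symmetric generating set of $K$, we find a $G_i$ which contains $S$ and is normalized by $K$. The Margulis lemma applies to $G_i$, and all subgroups of $G_i$ are finitely generated.
\end{proof}

\begin{lem}\label{lem:quotient}
The group $N/(N\cap\Gamma^\circ)$ is finitely generated and virtually abelian.
\end{lem}

\begin{proof}
The closure $J$ of $\rho(N)$ preserves a flat $E\times\{y\}$. The restriction map $J\to\Isom(E)$ is proper, so it has compact kernel and closed image. The component group of a closed subgroup of $\Isom(E)$ is finitely generated and virtually abelian, by the generalized Bieberbach theorem \cite[Section 4]{FY}. The group $J/J^\circ$ maps onto such a group with finite kernel, so it has the same properties. Since $J^\circ\le L^\circ$, the group $N/(N\cap\Gamma^\circ)$ is a quotient of $J/J^\circ$.
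\end{proof}

\begin{prop}\label{prop:closure}
Let $K\le\Gamma$ be finitely generated. The normal closure $P$ in $K$ of a finite set $S\subset K\cap N$ is virtually polycyclic.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:quotient}, $Q=P/(P\cap\Gamma^\circ)$ is finitely presented and virtually abelian. Enlarge $S$ within $P$ so that it generates $Q$, and choose finitely many defining relators for $Q$ in these generators. Their values lie in $P\cap\Gamma^\circ$. For $s\in S$ and $k$ in a finite symmetric generating set of $K$, write $ksk^{-1}=wc$ with $w\in\langle S\rangle$ and $c\in P\cap\Gamma^\circ$.

Let $M$ be the normal closure in $K$ of the relators and the elements $c$. It is finitely generated and virtually nilpotent by Lemma~\ref{lem:FY}. The group $\langle S\rangle M$ is normal in $K$, so it equals $P$. Hence $P/M$ is a quotient of $Q$.
\end{proof}

\begin{thm}\label{thm:amenable}
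Every finitely generated amenable subgroup $H\le G$ is virtually polycyclic and satisfies $\conc$.
\end{thm}

\begin{proof}
First take $\Gamma=H$. Then $N=H$ by Proposition~\ref{prop:split}(2), so $H$ is virtually polycyclic by Proposition~\ref{prop:closure}.

Now take $\Gamma=\comm GH$. By Proposition~\ref{prop:split}(1) we may pass to a finite index subgroup and assume $H\le N$. Let $K\le\Gamma$ be finitely generated; we may assume $H\le K$. The normal closure of $H$ in $K$ is virtually polycyclic by Proposition~\ref{prop:closure}, and Lemma~\ref{lem:poly} applies.
\end{proof}

\subsection{A normal abelian subgroup}
\begin{prop}\label{prop:A}
Let $H\le G$ be isomorphic to $\Z^r$ and let $\Gamma=\comm GH$. There is a torsion free abelian group $A\le N$ of rank $r$ which is normal in $\Gamma$ and contains a finite index subgroup of $H$.
\end{prop}

\begin{proof}
As before we assume $H\le N$. Each finitely generated subgroup of $N\cap\Gamma^\circ$ has at least one, and only finitely many, nilpotent subgroups of index at most $m_0$. By K\"onig's lemma, $N\cap\Gamma^\circ$ has a locally nilpotent subgroup of finite index. So its Hirsch--Plotkin radical $R$ has finite index in it. The group $R$ is normal in $\Gamma$, and $N/R$ is finitely generated by Lemma~\ref{lem:quotient}.

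By Lemma~\ref{lem:locfin}, the torsion subgroup $R_0$ of $R$ is finite, and $R$ has a finitely generated subgroup of maximal Hirsch length. Choose a finitely generated $K\le N$ containing this subgroup and $H$, with $N=KR$. Every element of $R$ has a positive power in $K\cap R$. By Theorem~\ref{thm:amenable} we may shrink $H$ so that it is normal in $K$.

In this paragraph we work in $\Gamma/R_0$. Let $B$ consist of the elements of $R$ with a positive power in $H$. It is a normal subgroup of $\Gamma/R_0$, and $R/B$ is torsion free. By uniqueness of roots in $R$, the group $HB$ is abelian. We have $[H,K\cap R]\le H\cap R\le B$, so uniqueness of roots in $R/B$ gives $[H,R]\le B$. Thus $HB$ is normal in $KR=N$. Its $\Gamma$--conjugates therefore generate a locally nilpotent group. Each generator of this group has a positive power in $H$, so modulo torsion the group is abelian of rank $r$.

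Let $S\le N$ be its preimage in $\Gamma$. Then $S$ is normal in $\Gamma$ and contains $H$. Its torsion elements form a subgroup $S_0$, of finite order $e$ by Lemma~\ref{lem:locfin}, and $S/S_0$ is torsion free abelian of rank $r$. The centralizer $S_1$ of $S_0$ in $S$ has finite index. Commutators in $S_1$ are central and have order dividing $e$. Hence $x\mapsto x^{2e}$ is an endomorphism of $S_1$ with kernel $S_0\cap S_1$. Its image is the required group $A$.
\end{proof}

\section{Roots of commutators}\label{sec:roots}
Put $m=n!$. In this section we prove the following criterion.

\begin{thm}\label{thm:roots}
Let $Z$ be a torsion free abelian normal subgroup of $\Gamma$ of finite rank. Assume that
\begin{enumerate}
\item $Z$ fixes a point in some limit action of $\Gamma$;
\item every element of $Z$ has a positive power which is a product of commutators $[g^m,h^m]$ with $g,h\in\Gamma$.
\end{enumerate}
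Then $Z$ is finitely generated.
\end{thm}

Let $Z'$ be the intersection of the kernels of all homomorphisms $Z\to\Z$. Then $Z\cong Z'\oplus\Z^b$ for some $b$, and $\Hom(Z',\Z)=0$. The group $Z'$ inherits the hypotheses. So we assume that $\Hom(Z,\Z)=0$, and we must show that $Z$ is trivial.

Fix a basis $z_1,\dots,z_r\in Z$ of $W=Z\otimes\R$ consisting of products of commutators as in (2). Give $W^*$ the norm $|\theta|=\max_k|\theta(z_k)|$, and give $W$ the dual norm.

\subsection{Rotational parts}
For $g\in G$ and $p\in X$, let $u_g(p)\in O(T_pX)$ be $dg$ followed by parallel transport along $[gp,p]$. Note that $u_{g^{-1}}=u_g^{-1}$. As the curvature is bounded, the holonomy around a disc differs from the identity by at most a constant $c=c(n)$ times its area \cite[6.2]{BK}. The triangle $p,gp,ghp$ gives
\begin{equation}\label{eq:hol}
\|u_g(p)u_h(p)-u_{gh}(p)\|\le c\,d(p,gp)\,d(p,hp).
\end{equation}
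Define $\|g\|_p=d(p,gp)+\|u_g(p)-1\|$, using the operator norm.

\begin{lem}\label{lem:double}
There is $\eps>0$ such that if $\|g\|_p,\|h\|_p\le\eps$, then
\[\|gh\|_p\le\|g\|_p+2\|h\|_p\qquad\text{and}\qquad\|g^2\|_p\ge\tfrac32\|g\|_p.\]
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:hol}. For the second, write $gp=\exp_pv$. Since $\exp_{gp}$ does not decrease distances,
\[d(p,g^2p)\ge|v+u_gv|\ge(2-\|u_g-1\|)\,d(p,gp).\]
Also $\|u_g^2-1\|\ge(2-\|u_g-1\|)\|u_g-1\|$. By \eqref{eq:hol}, $\|g^2\|_p\ge2\|g\|_p-(1+c)\|g\|_p^2$.
\end{proof}

\subsection{The space of limits}
Let $o\in X_\omega$ be fixed by $Z$. Enumerate $\Gamma=\{g_1,g_2,\dots\}$ and put
\[C_j=\{p\in X: d(p,g_ip)<d(o,g_io)+1/j\ \text{ for all } i\le j\}.\]
These sets are nonempty, convex and decreasing. On $C_j$, as $j\to\infty$, the displacement of each $g\in\Gamma$ stays bounded and that of each $z\in Z$ tends to zero uniformly. Since $Z$ is normal, the displacement of $z$ also tends to zero on the convex hull of $Sp$, uniformly in $p\in C_j$, for every finite $S\subset\Gamma$.

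Spell out the product of commutators giving $z_k$ as a word $y_1\cdots y_l$, writing each $m$th power as $m$ letters. Consider the geodesic polygon with successive vertices
\[p,\quad y_1\cdots y_lp,\quad y_1\cdots y_{l-1}p,\quad\dots,\quad y_1p,\quad p.\]
Contract it towards $p$ along geodesics by the factor $s\in[0,1]$, and let $w_k(s)\in O(T_pX)$ be the holonomy of the resulting loop. Then $w_k(0)=1$, and
\begin{equation}\label{eq:comm}
w_k(1)\,u_{z_k}=u_{y_1}\cdots u_{y_l}\ \text{ is a product of commutators }[u_g^m,u_h^m].
\end{equation}
After discarding finitely many $C_j$, the polygons have uniformly bounded length. By the area estimate, the paths $w_k$ are then $\lambda$--Lipschitz, with $\lambda\ge1$ independent of $p$.

A positively oriented orthonormal frame at $p\in C_j$ turns the data $((u_g),(w_k))$ into a point of the compact metrizable space
\[O(n)^\Gamma\times\mathrm{Lip}_\lambda([0,1],O(n))^r.\]
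This point depends continuously on the frame, and the frames over $C_j$ form a connected set. Let $\Omega_j$ be the closure of the image. Then $\Omega=\bigcap_j\Omega_j$ is nonempty, compact and connected.

Consider a point of $\Omega$. By \eqref{eq:hol}, the map $z\mapsto u_z$ is a representation of $Z$, and $u_gu_zu_g^{-1}=u_{gzg^{-1}}$. Diagonalizing over $\mathbb C$ gives $n$ \emph{weights} $\chi\in\Hom(Z,\R/\Z)$, counted with multiplicity; the eigenvalues of $u_z$ are the numbers $e^{2\pi i\chi(z)}$.

\begin{lem}\label{lem:det}
At any point of $\Omega$, let $U\subset\mathbb C^n$ be a sum of weight spaces. Then each $w_k(s)$ preserves $U$, and $\det(w_k(1)|_U)\det(u_{z_k}|_U)=1$.
\end{lem}

\begin{proof}
Let $\gamma$ be the loop defining $w_k(s)$ at $p\in C_j$, and let $z\in Z$. The area of the geodesic homotopy from $\gamma$ to $z\gamma$ tends to zero as $j\to\infty$. So on $\Omega$ the matrices $w_k(s)$ and $u_z$ commute, which gives the first assertion. Each $u_g$ permutes the at most $n$ weight spaces, so $u_g^m$ preserves them all. Now take determinants on $U$ in \eqref{eq:comm}.
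\end{proof}

\subsection{The drift of the weights}
Fix $\xi_0\in\Omega$, with weights $\chi_1,\dots,\chi_n$. We regard each $\theta\in W^*$ as a homomorphism $Z\to\R/\Z$.

\begin{lem}\label{lem:drift}
There is $D\ge1$ such that every weight at every point of $\Omega$ has the form $\chi_i+\theta$, with $\theta\in W^*$ and $|\theta|\le D$.
\end{lem}

\begin{proof}
Put $D_1=2n\lambda$. For $l\ge2$ put $b_l=2D_{l-1}+2$ and $D_l=D_1+2lb_l$. Let $D=D_n$. By compactness of the $D$--ball in $W^*$, it is enough to prove the assertion after restricting the weights to each sufficiently large finitely generated subgroup $\Lambda\le Z$.

We assume that $\Lambda$ contains $z_1,\dots,z_r$. The restricted weights lie in the torus $W^*/\Lambda^*$, where $\Lambda^*=\Hom(\Lambda,\Z)$. Only finitely many $\theta\neq0$ with $|\theta|\le D+1$ are integral on $z_1,\dots,z_r$, and none of them is integral on all of $Z$. So for large $\Lambda$,
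\begin{equation}\label{eq:short}
\Lambda^*\text{ has no nonzero vector of norm at most }D+1.
\end{equation}

Consider a point of $\Omega$ together with an ordering $a_1,\dots,a_n$ of its restricted weights. Call $I\subset\{1,\dots,n\}$ \emph{isolated} if $d(a_i,a_{i'})\ge1$ in the torus whenever $i\in I$ and $i'\notin I$. In that case let $U_I$ be the sum of the corresponding weight spaces. Define $\Phi_I\in W^*$ by letting $-2\pi\Phi_I(z_k)$ be the net change of a continuous argument of $\det(w_k(s)|_{U_I})$ over $[0,1]$. By the Lipschitz bound and Lemma~\ref{lem:det},
\[|\Phi_I|\le n\lambda\qquad\text{and}\qquad\Phi_I(z_k)\equiv\sum_{i\in I}a_i(z_k)\pmod\Z.\]
The ordered data for which $I$ is isolated form a compact space. On it the projection onto $U_I$ is continuous, so $\Phi_I$ is uniformly continuous.

Let $\xi\in\Omega$. As $\Omega$ is connected, there are arbitrarily fine finite chains from $\xi_0$ to $\xi$. We call the index $t$ along a chain the time. Unordered weights vary continuously. So for a fine enough chain we can order the weights, and lift them to $\tilde a_i(t)\in W^*$, with two properties. Each $\tilde a_i$ changes by less than $1/(4n)$ in one step. And if $I$ is isolated at two consecutive times, then $\Phi_I$ changes by less than $1/4$ between them. The functional $\sum_{i\in I}\tilde a_i-\Phi_I$ is integral on $z_1,\dots,z_r$, so it does not change in such a step. Therefore
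\begin{equation}\label{eq:sum}
\Big|\sum_{i\in I}\big(\tilde a_i(t')-\tilde a_i(t)\big)\Big|\le D_1\quad\text{if $I$ is isolated at all times in }[t,t'].
\end{equation}

\begin{claim}
If $I$ has $l$ elements and is isolated throughout a time interval, then $|\tilde a_i(t')-\tilde a_i(t)|\le D_l$ for all $i\in I$ and all $t,t'$ in that interval.
\end{claim}

We use induction on $l$. The case $l=1$ is \eqref{eq:sum}. Suppose first that at some time $I$ splits into two nonempty parts at distance at least $b_l$ in the torus. Move forwards or backwards from that time. As long as both parts have stayed isolated, each weight has moved by at most $D_{l-1}$. The parts are then at distance at least $2$, so they are still isolated one step later. Thus they are isolated throughout the interval, and the induction hypothesis applies.

Otherwise the weights indexed by $I$ have diameter at most $lb_l$ in the torus at all times. For $i,i'\in I$, choose $v(t)\in\Lambda^*$ within $lb_l$ of $\tilde a_i(t)-\tilde a_{i'}(t)$. In one step $v$ changes by at most $2lb_l+1$, so it is constant by \eqref{eq:short}. Hence the vectors $\tilde a_i(t')-\tilde a_i(t)$, for $i\in I$, are within $2lb_l$ of one another. With \eqref{eq:sum} this proves the claim.

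The set $\{1,\dots,n\}$ is always isolated, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Suppose $Z$ is nontrivial. Then it is not finitely generated, so it meets the unit ball of $W$ in an infinite set. Define
\[\nu(z)=D|z|+\max_i d_{\R/\Z}(\chi_i(z),0).\]
This is the restriction to $Z$ of a proper length function on $W\times(\R/\Z)^n$. So $\nu$--bounded subsets of $Z$ are totally bounded. By Lemma~\ref{lem:drift}, $\|u_z-1\|\le2\pi\nu(z)$ on $\Omega$. Hence
\begin{equation}\label{eq:limsup}
\lim_{j\to\infty}\ \sup_{p\in C_j}\|z\|_p\le2\pi\nu(z)\qquad\text{for every } z\in Z.
\end{equation}

Take $\eps$ from Lemma~\ref{lem:double}, and put $\delta=\eps/100$ and $Q=\{z\in Z:\nu(z)\le\delta\}$. By total boundedness $Q$ is infinite. For the same reason there is a finite set $S\subset\{\nu\le2\delta\}$ such that $q^2\in QS$ for all $q\in Q$. By \eqref{eq:limsup} we can fix $j$ with $\|s\|_p\le13\delta$ for all $s\in S$ and $p\in C_j$.

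Let $\Lambda\le Z$ be any finitely generated subgroup containing $S$. The set $Q\cap\Lambda$ is finite, so $f(p)=\max_{q\in Q\cap\Lambda}\|q\|_p$ is continuous. Suppose that $f(p)\le\eps$ at some $p\in C_j$, and let $q$ attain the maximum. Write $q^2=q's$ with $q'\in Q$ and $s\in S$. Then $q'\in\Lambda$, and Lemma~\ref{lem:double} gives
\[\tfrac32f(p)\le\|q^2\|_p\le f(p)+26\delta.\]
So $f(p)\le52\delta<\eps$. Thus $f$ omits the value $\eps$ on $C_j$. By \eqref{eq:limsup}, $f<\eps$ somewhere in $C_j$. As $C_j$ is connected, $f<\eps$ on all of it.

The index $j$ does not depend on $\Lambda$. So every element of the infinite set $Q$ moves a given point of $C_j$ by less than $\eps$. This contradicts properness.
\end{proof}

\section{The bounded curvature case}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X$ be a Hadamard manifold with sectional curvature bounded below, and let $G$ act on $X$ properly. Then every finitely generated virtually abelian subgroup $H\le G$ has a finite index subgroup $H'$ with $\comm GH=N_G(H')$.
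\end{thm}

\begin{proof}
Let $\Gamma=\comm GH$. Passing to a finite index subgroup, we assume that $H$ is free abelian and lies in the group $A$ of Proposition~\ref{prop:A}. Write $A$ additively, and let $\Gamma$ act on $V=A\otimes\Q$ by conjugation. By Theorem~\ref{thm:amenable}, each element of $\Gamma$ preserves a lattice in $V$, so its trace is an integer.

Let $\mathcal O$ and $\mathcal A$ be the $\Z$--span and the $\Q$--span of the image of $\Gamma$ in $\mathrm{End}(V)$. Put
\[\mathcal J=\{\alpha\in\mathcal A:\tr(\alpha\beta)=0\text{ for all }\beta\in\mathcal A\},\qquad Z=A\cap\mathcal JV.\]
Then $\mathcal J$ is an ideal whose elements are nilpotent, and $Z$ is normal in $\Gamma$.

\begin{claim}
Every $\Q$--linear equivariant map $t$ from $V$ to a real orthogonal representation of $\Gamma$ vanishes on $\mathcal JV$.
\end{claim}

Let $\alpha=\sum c_gg\in\Q[\Gamma]$ represent an element of $\mathcal J$, and let $\alpha^*=\sum c_gg^{-1}$. Then $\alpha^*\alpha$ is nilpotent on $V$, hence on the real span of $t(V)$. There $\alpha^*$ is the adjoint of $\alpha$. So $\alpha^*\alpha$ vanishes on that span, and so does $\alpha$. This proves the claim.\medskip

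We check the hypotheses of Theorem~\ref{thm:roots}. In the limit action of Proposition~\ref{prop:split}, the group $A$ acts trivially on $Y$. As $A$ is abelian, the points of $E$ at which all its elements have minimal displacement form a nonempty affine subspace. This subspace is $\Gamma$--invariant, and $A$ acts on it by translations. The claim, applied to the translation vector, shows that $Z$ fixes it pointwise. This is (1).

Let $V_1$ be the sum of the subspaces $(g^m-1)V$, for $g\in\Gamma$. The image of $\Gamma$ in $GL(V/V_1)$ has finite exponent. It is finite by Burnside's theorem, so it preserves an inner product. By the claim, $Z\subset V_1$. So each element of $Z$ has a positive multiple which is a sum of elements $(g^m-1)(ma)$ with $a\in A$. In multiplicative notation these are the commutators $[g^m,a^m]$. This is (2). Therefore $Z$ is finitely generated.

Choose a basis $\gamma_1,\dots,\gamma_d$ of $\mathcal A$ in the image of $\Gamma$. The map $\alpha\mapsto(\tr\alpha\gamma_i)_i$ embeds $\mathcal O/(\mathcal O\cap\mathcal J)$ in $\Z^d$. Hence $\mathcal O=\mathcal O_0+(\mathcal O\cap\mathcal J)$ for a finitely generated additive group $\mathcal O_0$. The normal closure of $H$ in $\Gamma$ is $\mathcal OH\subset\mathcal O_0H+Z$. It is thus finitely generated, and it contains $H$ with finite index $k$. The subgroup $H'=k\,\mathcal OH$ has finite index in $H$ and is normal in $\Gamma$. Conversely, every element normalizing $H'$ commensurates $H$.
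\end{proof}

\section{The unbounded curvature case}\label{sec:thick}

\begin{thm}\label{thm:thick}
Let $G$ act on a Hadamard manifold $Y$ and on a tree $T$ of bounded valence, so that the action on $Y\times T$ is free and proper. Then $G$ acts freely and properly on a Hadamard manifold of curvature at most $-1$.
\end{thm}

\subsection{Conformal changes}
Let $\tilde g=e^{2\psi}g$. For a $2$--plane $\pi$, and for a hypersurface with outward unit normal $\nu$, the usual formulas \cite[1.J]{Besse} give
\begin{equation}\label{eq:conf}
e^{2\psi}\,\widetilde{\sec}(\pi)\le\sec(\pi)-\tr_\pi\Hess\psi,\qquad
\widetilde{\mathrm{II}}=e^\psi\big(\mathrm{II}+(\nu\psi)g\big).
\end{equation}
Here $\tr_\pi$ is the trace of the restriction to $\pi$, and round balls have $\mathrm{II}>0$.

\begin{lem}\label{lem:complete}
Let $M$ be a closed subset of a Riemannian manifold, with $\sec\le0$ on $M$, such that paths of finite length in $M$ converge. Suppose that near each $p\in\partial M$, the set $M$ lies on the inner side of a hypersurface through $p$ with $\mathrm{II}>0$. Then the interior of $M$ has a complete metric with $\sec\le0$.
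\end{lem}

\begin{proof}
Let $f$ be a defining function for such a hypersurface, with $f\le0$ on $M$ near $p$. In coordinates, $e^{af}-1-\eps|x-p|^2$ is convex near $p$ if $a$ is large and $\eps$ is small. On $M$ it is at most $-\eps|x-p|^2$. Compose it with a smooth convex nondecreasing function vanishing exactly on $(-\infty,-\delta]$, for small $\delta>0$, and extend by zero. This gives a smooth convex nonnegative function on $M$, positive at $p$ and with arbitrarily small support.

Exhaust $\partial M$ by compact sets $B_j$. A finite sum of such functions gives $\psi_j$ which is positive on $B_j$ and supported within $1/j$ of $\partial M$. After scaling $\psi_j$, we have $e^{\psi_j}\ge j/\delta_j$ on the $\delta_j$--neighborhood of $B_j$, for some $0<\delta_j<1/j$. The sum $\psi=\sum\psi_j$ is locally finite in the interior of $M$, and there $e^{2\psi}g$ has $\sec\le0$ by \eqref{eq:conf}. A path of finite length in the new metric converges in $M$. Its limit is not in $\partial M$, since otherwise its length would be at least $j$ for all large $j$.
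\end{proof}

\subsection{The model for a vertex}
\begin{lem}\label{lem:fiber}
Let $v_1,\dots,v_k$ be orthonormal vectors in a Euclidean space $V$ of dimension at least $3$, and let $\mathcal S\le O(V)$ permute them. There is a compact contractible domain $F$ in a Hadamard manifold, with an action of $\mathcal S$ and a smooth invariant function $u$ with $\Hess u>0$, such that:
\begin{enumerate}
\item $F$ has $k$ disjoint collars isometric to $D_i\times(-\frac12,0]$, with ends $D_i\times\{0\}\subset\partial F$. Here $D_i$ is a ball in $v_i^\perp$ with a rotation invariant metric of constant negative curvature, and $\mathcal S$ permutes the $D_i$ through its linear action.
\item On each collar $u=q+b(s)$, where $q$ is a rotation invariant function on $D_i$ and $b(s)=\beta\sinh(s+1)$, with $\beta>0$.
\item Apart from the ends, $F$ is bounded by finitely many hypersurfaces, along which $\mathrm{II}\ge0$ and $\nu u>0$.
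\end{enumerate}
\end{lem}

\begin{proof}
Identify $V$ with the tangent space of a hyperbolic space at a point $o$. Let $P_i$ be the hyperplane orthogonal to the ray in direction $v_i$, at distance $a$ from $o$. Let $z=z_i$ be the signed distance to $P_i$, negative at $o$. Let $r=r_i$ be the distance from the projection of a point on $P_i$ to the projection of $o$. The metric is $dz^2+\cosh^2z\,g_{P_i}$. With $\alpha=\cosh a$ and $\beta=\sinh a$,
\[\cosh d(o,\cdot)=\alpha\cosh z\cosh r+\beta\sinh z.\]
Take $a$ so large that the sets $\{z_i\ge-1\}$ miss $o$ and have disjoint closures in the compactification.

Choose a smooth $c>0$ which equals $\cosh z$ for $z\le-\frac12$, is constant for $z\ge\frac12$, and satisfies $c''\ge0$ and $c''+\sinh z>0$. For instance, let $c''=\theta\cosh z$, where $\theta$ decreases from $1$ to $0$ in a short interval about $0$ and $\theta(z)+\theta(-z)=1$. On each $\{z_i\ge-1\}$, replace the metric by $dz^2+c^2g_{P_i}$ and put $u=\alpha c\cosh r+\beta\sinh z$. Elsewhere put $u=\cosh d(o,\cdot)$. The new metric is complete, with $\sec\le0$.

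In the unmodified region $\Hess u=ug$. In the modified regions $\Hess u$ has no mixed terms, and its eigenvalues are
\[\alpha c''\cosh r+\beta\sinh z\qquad\text{and}\qquad\frac{\alpha(1+c'^2)\cosh r+\beta c'\cosh z}{c}.\]
Both are positive, because $\beta<\alpha$ and because $\cosh z<2$ wherever $c'\ne0$ in these regions.

For $j\neq i$ the function $r_i$ is bounded on $\{z_j\ge-1\}$. Choose $\rho$ larger than these bounds. Then choose a closed hyperbolic ball about $o$ whose interior contains all the sets $\{|z_i|\le1,\ r_i\le\rho\}$. Let $F$ be the part of this ball where $z_i\le1$ and $r_i\le\rho$ for all $i$. It retracts onto its part where all $z_i\le0$, which is convex in the original metric. Properties (1) and (2) hold with $s=z_i-1$. The spherical face of $F$ lies in the unmodified region, so it satisfies (3). The face $r_i=\rho$ misses $\{z_j\ge-1\}$ for $j\ne i$. Its principal curvatures are $0$ and $\coth\rho/c$, and $\partial u/\partial r_i>0$ along it.
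\end{proof}

\subsection{The thickening}
\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Subdivide $T$ so that there are no inversions. Attach rooted trees equivariantly so that $T$ is $k$--regular, with $k\ge3$. Replace $Y$ by the warped product $\R\times_{e^t}Y$. Then $h=e^t$ is a positive $G$--invariant function on $Y$ with $\Hess h=hg_Y$. Vertex stabilizers act freely and properly on $Y$.

\medskip\noindent\emph{Step 1: the manifold.}
For a vertex $v$, let $V_v$ be the sum of $d$ copies of the Euclidean space with basis the edges at $v$. Regard each such edge $e$ as a vector in the first copy, and let $V_{v,e}$ be its orthogonal complement in $V_v$.

We choose $d$ so that all the bundles $(Y\times V_{v,e})/G_e$ over $Y/G_e$ are trivial. This is possible because the permutation bundle is pulled back from the $(\dim Y)$--skeleton of a classifying space of the symmetric group $S_k$, which can be taken finite. There its complexification has finite order in reduced $K$--theory, by the Chern character. So for suitable large $d$ our bundles are stably trivial and have rank greater than $\dim Y$, hence are trivial.

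Let $F_v$ be given by Lemma~\ref{lem:fiber} for $V_v$. The \emph{vertex piece} at $v$ is $Y\times F_v$. Let $e$ join $v$ to $w$. By the triviality just arranged, there is a $G_e$--equivariant Euclidean vector bundle over $Y\times[0,3]$, with an invariant metric connection, which is the flat product bundle with fiber $V_{v,e}$ near $Y\times[0,1]$ and with fiber $V_{w,e}$ near $Y\times[2,3]$. The \emph{edge piece} is the associated bundle whose fiber is the ball $D$ of Lemma~\ref{lem:fiber}. Its parts over $[0,1]$ and $[2,3]$ are the \emph{necks}, and the rest is the \emph{middle}.

Make these choices $G$--equivariantly, and glue the edge pieces to the ends of the collars. The result is a manifold with corners $M$, whose interior is contractible. It maps equivariantly to $Y\times T$, so $G$ acts on it freely and properly.

\medskip\noindent\emph{Step 2: the metric.}
Choose, equivariantly in $v$, positive $G_v$--invariant functions $\tau_v$ on $Y$ with $\tau_v,|d\tau_v|,|\Hess\tau_v|\le1$. They can be taken below any prescribed positive continuous $G_v$--invariant functions: sum a partition of unity on $Y/G_v$ with small coefficients. Let $\tau=\tau_v$ on the vertex piece at $v$ and on the adjacent necks. On a middle, interpolate between $\tau_v$ and $\tau_w$ by a fixed cutoff in $s\in[1,2]$. Put $\sigma=\tau^{12}$.

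Fix a smooth $\eta\colon[0,3]\to[0,1]$, symmetric about $3/2$, equal to $0$ near the endpoints and to $1$ near $[1,2]$. Put $\ell=\eta+(1-\eta)\sigma$. Each piece is a bundle with connection over a base $B$. For a vertex piece $B=Y$. For an edge piece $B=Y\times[0,3]$, with $g_B=g_Y+\ell^2ds^2$. Let $g_{\mathcal V}$ be $\sigma^2$ times the metric of the fiber, extended by zero on horizontal vectors. Then $g=g_B+g_{\mathcal V}$ is a smooth $G$--invariant metric on $M$.

For $s\in[0,1]$ put $b_1(s)=b(0)+\int_0^s(1-\eta)b'$ and $b_2(s)=\int_0^s\eta b'$. Extend both to smooth functions on $[0,3]$, symmetric about $3/2$. Define
\[\varphi=\sigma^{3/2}b_1+\sigma^{1/2}b_2,\qquad
\psi=\begin{cases}h+\sigma^{3/2}u&\text{on vertex pieces,}\\ h+\varphi+\sigma^{3/2}q&\text{on edge pieces.}\end{cases}\]
The function $\psi$ is smooth and $G$--invariant. To treat all pieces together, we set $\varphi=0$ and $q=u$ on vertex pieces.

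\medskip\noindent\emph{Step 3: the curvature.}
On each piece, the constants in $O(\cdot)$ are continuous functions on $Y$, invariant under the stabilizer of the piece and independent of the choice of the $\tau_v$. For a $2$--plane $\pi$, put $x=\tr_\pi g_{\mathcal V}$ and $y=\tr_\pi g_Y$. Since $g-g_Y-g_{\mathcal V}$ has rank at most one, $x+y\ge1$. Let $R_B(\pi)$ be the unnormalized sectional curvature of $B$ on the projection of an orthonormal basis of $\pi$. We first show that
\begin{equation}\label{eq:base}
R_B(\pi)-\tr_\pi\Hess_B(h+\varphi)\le-hy+O(\tau).
\end{equation}
This is clear on vertex pieces. It is also clear on middles, where $g_B$ is a product and $\Hess_B\varphi=O(\tau^4)$.

Consider the neck over $[0,1]$, and put $\mathbf e=\ell^{-1}\partial_s$. The slices $Y\times\{s\}$ are totally geodesic. The curvature operator of $B$ is the direct sum of that of $Y$ and of $-\Hess_Y\ell/\ell$ on $TY\wedge\mathbf e$. For a function $f$ on $B$ and $\xi\in TY$,
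\begin{gather*}
\Hess_Bf|_{TY}=\Hess_Yf,\qquad\Hess_Bf(\xi,\mathbf e)=\xi(\mathbf ef),\\
\Hess_Bf(\mathbf e,\mathbf e)=\mathbf e\mathbf ef+\langle d_Yf,d_Y\ell\rangle/\ell.
\end{gather*}
We have $\ell\ge\sigma$, $|d_Y\ell|=O(\tau^{11})$ and $|\Hess_Y\ell|=O(\tau^{10})$. By construction $\mathbf e\varphi=\tau^6b'$. So the left side of \eqref{eq:base} is at most
\[-hy+\frac{O(\tau^{10})-\tau^6b''}{\ell}\,\tr_\pi(\ell^2ds^2)+O(\tau^4).\]
Since $b''>0$, this gives \eqref{eq:base} for small $\tau$. The same formulas show that on every piece $|d\log\sigma|=O(\tau^{-1})$, $|\Hess_B\log\sigma|=O(\tau^{-2})$ and $|d(h+\varphi)|=O(1)$.

Next consider O'Neill's tensors $\mathsf T$ and $\mathsf A$ of the Riemannian submersion from a piece to $B$. The fibers are umbilic, with second fundamental form $-g_{\mathcal V}\otimes\nabla\log\sigma$. The tensor $\mathsf A$ vanishes outside the middles. On a middle, its value on two horizontal lifts is a rotation field of the fiber, given by the curvature of the connection and independent of $\sigma$. Such a field has length $O(\sigma)$, and its covariant derivative within the fiber is $O(1)$. Hence
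\[|\mathsf T|=O(\tau^{-1}),\quad|\nabla\mathsf T|=O(\tau^{-2}),\quad|\mathsf A|=O(\sigma),\quad|\nabla\mathsf A|=O(1).\]
By O'Neill's formulas \cite[9.28]{Besse}, the curvature tensor of $g$ is the sum of that of $B$, that of the fiber, and an error $O(\tau^{-2})$. On four horizontal vectors the error is $O(\sigma^2)$. The fibers are nonpositively curved, so
\begin{equation}\label{eq:sec}
\sec(\pi)\le R_B(\pi)+O(\sigma^2)+O(\tau^{-2})\sqrt x\le R_B(\pi)+O(\tau)+O(\tau^{-5})x.
\end{equation}

For a function $f$ on $B$ we have
\begin{equation}\label{eq:hessbase}
\Hess f=\Hess_Bf+\langle df,d\log\sigma\rangle g_{\mathcal V}+O(\sigma|df|).
\end{equation}
The function $q$ is constant along horizontal curves, and $|dq|=O(\sigma^{-1})$. The horizontal block of $\Hess q$ is zero, and the mixed block is $O(\sigma^{-1}\tau^{-1})$. The vertical block is at least $\kappa\sigma^{-2}g_{\mathcal V}$, for a constant $\kappa>0$ given by Lemma~\ref{lem:fiber}. By the product rule,
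\begin{equation}\label{eq:hessfiber}
\Hess(\sigma^{3/2}q)\ge\kappa\tau^{-6}g_{\mathcal V}-O(\tau)g.
\end{equation}
Combining \eqref{eq:base}--\eqref{eq:hessfiber}, we obtain
\[\sec(\pi)-\tr_\pi\Hess\psi\le-hy-\big(\kappa\tau^{-6}-O(\tau^{-5})\big)x+O(\tau).\]
As $x+y\ge1$, this is negative once $\tau$ is below a certain positive continuous invariant function on each piece. Each $\tau_v$ is involved in only $k+1$ pieces, which are permuted by $G_v$, so we can arrange this everywhere. By \eqref{eq:conf}, the metric $\tilde g=e^{2\psi}g$ has negative curvature.

\medskip\noindent\emph{Step 4: completeness.}
Each face of $M$ is tangent to the horizontal distribution, and the fibers are umbilic. So the second fundamental form of a face for $g$ is that of its intersection with the fiber, extended by zero. It is therefore nonnegative. Also $\nu\psi=\sigma^{3/2}\nu q>0$. By \eqref{eq:conf}, the faces have $\widetilde{\mathrm{II}}>0$.

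We have $h>0$, and $\psi-h$ is bounded. So a path of finite $\tilde g$--length has finite length in $Y$ and crosses only finitely many middles. Hence it converges in $M$. All our formulas extend to slightly larger fibers, so Lemma~\ref{lem:complete} applies to $M/G$. It makes the interior of $M$ a Hadamard manifold $X$, on which $G$ acts freely and properly. Finally, $\R\times_{e^t}X$ has curvature at most $-1$.
\end{proof}

\section{Examples and questions}\label{sec:examples}
A \emph{Leary--Minasyan group} is an HNN extension of a lattice $H\le\R^r$ along finite index subgroups, in which the stable letter acts by an orthogonal map of infinite order. It acts freely and geometrically on the product of $\R^r$ with its Bass--Serre tree, and $H$ fails $\conc$; see \cite{LM} and \cite[Section 8]{HP}.

\begin{cor}\label{cor:examples}
Let $G$ be a Leary--Minasyan group, or let $G=BS(1,2)=\langle a,t\mid tat^{-1}=a^2\rangle$ and $H=\langle a\rangle$. Then $H$ fails $\conc$, and $G$ acts freely and properly on a Hadamard manifold $X$ of curvature at most $-1$. However, $G$ has no proper action on a Hadamard manifold with curvature bounded below.
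\end{cor}

\begin{proof}
In $BS(1,2)$, the element $t$ commensurates $H$ and normalizes none of its finite index subgroups. This group acts on the hyperbolic plane by $a(z)=z+1$ and $t(z)=2z$. The vertex stabilizers of its trivalent Bass--Serre tree are the conjugates of $H$, and they act freely and properly on the plane. So Theorem~\ref{thm:thick} applies in both cases. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

A Leary--Minasyan group also acts properly on $X\times\R^r$, where every nontrivial element of $H$ has positive translation length. So, without a curvature bound, semisimplicity in \cite[Theorem 1.2]{HP} cannot be replaced by positivity of translation lengths.

For subgroups which are not virtually abelian we have proved only $\conc$.

\begin{ques}
Does Theorem~\ref{thm:main} hold for all virtually polycyclic subgroups $H$?
\end{ques}

Our construction makes no attempt to keep the dimension small.

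\begin{ques}
What is the least dimension of a Hadamard manifold on which $BS(1,2)$ acts properly?
\end{ques}

\begin{thebibliography}{HIJKW}

\bibitem[AB]{AB} S. Adams and W. Ballmann, \emph{Amenable isometry groups of Hadamard spaces}, Math. Ann. 312 (1998).

\bibitem[An]{And} M. T. Anderson, \emph{Metrics of negative curvature on vector bundles}, Proc. Amer. Math. Soc. 99 (1987).

\bibitem[AH]{AH} P. Azuelos and M. Hagen, \emph{Periodic quasiflats in hierarchically hyperbolic spaces}, arXiv:2608.01513.

\bibitem[BGS]{BGS} W. Ballmann, M. Gromov and V. Schroeder, \emph{Manifolds of nonpositive curvature}, Birkh\"auser, 1985.

\bibitem[Bel]{Bel} I. Belegradek, \emph{Topology of open nonpositively curved manifolds}, arXiv:1306.1256.

\bibitem[Bes]{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Bo]{Bow} B. H. Bowditch, \emph{Discrete parabolic groups}, J. Differential Geom. 38 (1993).

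\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BK]{BK} P. Buser and H. Karcher, \emph{Gromov's almost flat manifolds}, Ast\'erisque 81 (1981).

\bibitem[CKRW]{CKRW} P.-E. Caprace, P. H. Kropholler, C. D. Reid and J. S. Wilson, \emph{On the residual and profinite closures of commensurated subgroups}, Math. Proc. Cambridge Philos. Soc. 169 (2020).

\bibitem[CL]{CL} P.-E. Caprace and A. Lytchak, \emph{At infinity of finite-dimensional CAT(0) spaces}, Math. Ann. 346 (2010).

\bibitem[CM1]{CM} P.-E. Caprace and N. Monod, \emph{Isometry groups of non-positively curved spaces: structure theory}, J. Topol. 2 (2009).

\bibitem[CM2]{CMam} P.-E. Caprace and N. Monod, \emph{Fixed points and amenability in non-positive curvature}, Math. Ann. 356 (2013).

\bibitem[CM3]{CMerr} P.-E. Caprace and N. Monod, \emph{Erratum and addenda to ``Isometry groups of non-positively curved spaces: discrete subgroups''}, arXiv:1908.10216.

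\bibitem[FY1]{FY} K. Fukaya and T. Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. 136 (1992).

\bibitem[FY2]{FYiso} K. Fukaya and T. Yamaguchi, \emph{Isometry groups of singular spaces}, Math. Z. 216 (1994).

\bibitem[HIJKW]{HIJKW} J. Hou, H. Izeki, R. Ji, A. Karlsson and Y. Wu, \emph{Torsion subgroups and fixed-point rigidity in CAT(0) geometry}, arXiv:2603.26158.

\bibitem[HP]{HP} J. Huang and T. Prytu{\l}a, \emph{Commensurators of abelian subgroups in CAT(0) groups}, Math. Z. 296 (2020), arXiv:1812.09035.

\bibitem[JW]{JW} R. Ji and Y. Wu, \emph{The Tits alternative for visibility spaces}, arXiv:2510.01008.

\bibitem[LM]{LM} I. J. Leary and A. Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom. Topol. 25 (2021).

\bibitem[LR]{LR} J. C. Lennox and D. J. S. Robinson, \emph{The theory of infinite soluble groups}, Oxford University Press, 2004.

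\bibitem[Va]{Val} M. Valiunas, \emph{Commensurators of abelian subgroups of biautomatic groups}, arXiv:2104.13688.

\end{thebibliography}

\end{document}
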